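\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of small filling sets of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson, Parlier and Pettet determined, to within one, the least number of simple closed curves which fill a closed surface of genus $g$ and pairwise cross at most $K$ times. We give a short, self-contained proof of their theorem. The curves and the surface are built together, one handle and two crossings at a time, by a procedure which is the same for all $g$ and $K$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the number of simple closed curves needed to fill a closed surface when no two of them may cross more than $K$ times. The question comes from hyperbolic geometry. Thurston \cite{Thurston} proposed the surfaces filled by their systoles as a spine for Teichm\"uller space, and two systoles of a closed surface cross at most once. With this in mind, Anderson, Parlier and Pettet proved the following, which is the main theorem of \cite{APP}.

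\begin{thm}\label{main}
Let $g\ge 2$ and $K\ge 1$ be integers, and let $S$ be a closed, orientable surface of genus $g$. If $n$ simple closed curves fill $S$ and no two of them meet more than $K$ times, then
\begin{equation}\label{bound}
n^2-n\ \ge\ \frac{4g-2}{K}.
\end{equation}
Conversely, if $N$ is the least positive integer solution of \eqref{bound}, then $S$ carries such a set with at most $N+1$ curves.
\end{thm}

Solving \eqref{bound} for $n$ gives the growth rate.

\begin{cor}
For fixed $K$, the least size of such a set is asymptotic to $2\sqrt{g/K}$ as $g\to\infty$.
\end{cor}

The inequality is an Euler characteristic count, and all of the difficulty lies in the construction. In \cite{APP} the surface is fixed. Each curve is assembled from a doubly indexed family of arcs whose endpoints and types are dictated by the previous curve, and several further cases arise when the genus runs out.

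Chang, Chen and Shen \cite{CCS} have recently found the exact minimum: it is $N$, except when $g=2$ and $K\in\{1,3\}$, where it is $N+1$. They perform surgeries on a staircase arrangement of $n$ curves, in patterns which depend on the parity of $K$ and on $n$ modulo $4$. There are separate constructions for $n=3,4,5$ and for the genera which are not extremal, and the case $n=2$ is taken from Aougab and Huang \cite{AH}. Their result is sharper than Theorem~\ref{main}, and we do not recover the sharpening.

Our purpose is to prove Theorem~\ref{main} without any such case analysis. We grow the newest curve as an arc, keeping the complement a disc, and we add handles only as they are needed. The main observation is that one handle lets the arc cross the earlier curves at \emph{any} two prescribed points, provided that we may choose which is crossed first. So the shape of the earlier curves never has to be recorded, and we can simply stop when the genus reaches $g$. We also make each curve cross its predecessor exactly once. The spare curve in the theorem pays for this restriction, which in return rules out bigons at the end.

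Splitting a disc with one arc and rejoining the pieces with a second arc over a handle is a classical device. It underlies the work of Xuong \cite{Xuong} and Jungerman \cite{Jungerman} on the maximum genus of a graph, where two adjacent edges are added to an embedding with one face. It also corresponds to the alternation of genus cutting and boundary cutting arcs in \cite{APP}. Our Lemma~\ref{moves} adapts it to curves which must cross transversally and close up.

Section~\ref{prelim} fixes terminology and describes how handles are added. Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

Surfaces are closed, connected and oriented. The \emph{faces} of a finite graph in a surface are the components of its complement, and a \emph{free end} is a vertex of valence one. A set of essential, pairwise nonhomotopic simple closed curves in pairwise minimal position is \emph{$K$-filling} if all faces of its union are discs and any two of the curves cross at most $K$ times.

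We quote two standard facts \cite[Section 1.2]{FM}. Two transverse simple closed curves are in minimal position if and only if they form no \emph{bigon}, that is, no embedded disc bounded by one arc of each. Two disjoint, homotopic, essential simple closed curves bound an annulus.

We picture a disc face as a closed disc, obtained by cutting the surface along the graph. An interior point of an edge then has two copies on the boundaries of the faces, one for each side of the edge, and a free end has one copy. A \emph{chord} is a simple arc through such a disc joining two distinct boundary points; it cuts the disc into two discs. A \emph{slit} is a simple arc from a boundary point to an interior point; cutting along it leaves a disc.

\begin{lem}\label{handle}
Let $\Gamma$ be a graph in a surface with exactly two faces $A$ and $B$, both discs. Let $t$ be a free end on the boundary of $A$, and let $y$ be an interior point of an edge, lying on the boundary of $B$. After adding one handle away from $\Gamma$, we can prolong $\Gamma$ from $t$ by a simple arc which crosses $\Gamma$ at $y$ and nowhere else, so that the new graph has a single face and this face is a disc.
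\end{lem}

\begin{proof}
Attach a handle with one foot in $A$ and the other in $B$, keeping the surface oriented. The two faces become an annulus, with $t$ on one boundary circle and a copy of $y$ on the other. An arc joining these two points cuts the annulus into a disc. Continuing the arc a little beyond $y$ only adds a slit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The lower bound}
This is the count of \cite{APP}, made in one step. Let $\Gamma$ be the union of the $n$ curves, and let $k_v$ be the number of curves through an intersection point $v$. Since $\Gamma$ is obtained from $n$ disjoint circles by identifying points,
\[
-\chi(\Gamma)=\sum_v (k_v-1)\le \sum_v\binom{k_v}{2}\le K\binom n2 .
\]
The faces are discs and there is at least one, so $2-2g\ge 1-K\binom n2$. This is \eqref{bound}.

\subsection{The upper bound}

\subsubsection{Two moves}
A \emph{partial system} on a surface consists of simple closed curves $\gamma_1,\dots,\gamma_{m-1}$ and a simple arc $\gamma_m$, where $m\ge3$. They cross transversally, with no triple points, and the two ends of the arc are free. We call these ends the \emph{tail} and the \emph{head}. We require that:
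\begin{itemize}
\item the union of the $\gamma_i$ has a single face $D$, which is a disc;
\item $\gamma_i$ crosses $\gamma_{i-1}$ exactly once, for $2\le i\le m$;
\item the first crossing on $\gamma_m$, starting from the tail, is the one with $\gamma_{m-1}$.
\end{itemize}

\begin{lem}\label{moves}
Given a partial system $\gamma_1,\dots,\gamma_m$, either of the following moves can be made. Each adds one handle, creates no crossings except those stated, and results in a partial system.
\begin{enumerate}
\item[(a)] Given distinct points $x,y$ of $\gamma_1\cup\dots\cup\gamma_{m-2}$ which are not crossings, prolong $\gamma_m$ from its head across $x$ and $y$, in some order.
\item[(b)] Given a point $y$ of $\gamma_1\cup\dots\cup\gamma_{m-1}$ which is not a crossing, close up $\gamma_m$, and start an arc $\gamma_{m+1}$ which crosses first $\gamma_m$ and then $y$.
\end{enumerate}
\end{lem}

\begin{proof}
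Let $s$ be the tail and $t$ the head of $\gamma_m$; see Figure~\ref{fig}.

(a) Walk once around $\partial D$, starting at $t$. We pass two copies of $x$ and two copies of $y$. Exchanging the names $x$ and $y$ if necessary, the first of these four points is a copy $y'$ of $y$. Let $x',x''$ be the copies of $x$ in the order in which we pass them, so that
\[
t,\quad y',\quad x',\quad x''
\]
occur in this order. Prolong $\gamma_m$ by a chord from $t$ to $x'$. It cuts $D$ into a disc $A$ with $x''$ on its boundary and a disc $B$ with $y'$ on its boundary. Continue a little beyond $x$. The arc reappears at $x''$, so its head now lies in $A$. Apply Lemma~\ref{handle} to this head and $y$.

(b) Close up $\gamma_m$ by a chord from $t$ to $s$. It cuts $D$ into two discs $A$ and $B$, which we name so that $B$ has a copy $y'$ of $y$ on its boundary. Let $\gamma_{m+1}$ be a short arc across the chord, with its tail in $B$ and its head in $A$. Apply Lemma~\ref{handle} to this head and $y$.
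\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw (0,0) circle (2);
\draw[very thick] (180:2) -- (40:2);
\draw[very thick] (-60:2) -- (-60:1.18);
\draw (-60:1) circle (0.18);
\draw (110:1.25) circle (0.18);
\draw[very thick] (110:1.43) -- (110:2);
\foreach \a in {180,110,40,-60} \fill (\a:2) circle (0.06);
\node at (180:2.3) {$t$};
\node at (110:2.35) {$y'$};
\node at (40:2.35) {$x'$};
\node at (-60:2.35) {$x''$};
\node at (220:1) {$A$};
\node at (142:1.5) {$B$};
\node at (0,-2.8) {(a)};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw (0,0) circle (2);
\draw[very thick,dashed] (180:2) -- (0:2);
\draw[very thick] (-0.6,0.4) -- (-0.6,-0.82);
\draw (-0.6,-1) circle (0.18);
\draw (70:1.2) circle (0.18);
\draw[very thick] (70:1.38) -- (70:2);
\foreach \a in {180,70,0} \fill (\a:2) circle (0.06);
\node at (180:2.3) {$t$};
\node at (0:2.3) {$s$};
\node at (70:2.35) {$y'$};
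\node at (0.8,-1) {$A$};
\node at (-0.9,1.1) {$B$};
\node at (0,-2.8) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The two moves, drawn in the disc $D$. The small circles are glued together to form the handle. The dashed chord closes up $\gamma_m$. The final slit, at the other copy of $y$, is not shown.}
\label{fig}
\end{figure}

\subsubsection{The first three curves}
On a torus, let $\gamma_1$ and $\gamma_2$ be a meridian and a longitude, and let $\gamma_3$ be a short arc across $\gamma_2$. This is a partial system. Make move (a) $\lfloor K/2\rfloor$ times, always with $x$ and $y$ on $\gamma_1$.

\subsubsection{The intermediate curves}
For $m=4,5,\dots$ in turn, mark $K$ points which are not crossings on each of $\gamma_1,\dots,\gamma_{m-2}$. Make move (b) at one of the marked points, closing up $\gamma_{m-1}$ and starting $\gamma_m$. Then make move (a) at the unused marked points, two at a time, until at most one is left. In this way $\gamma_m$ accounts for $\lceil K(m-2)/2\rceil$ moves.

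For $i<m$, every crossing of $\gamma_m$ with $\gamma_i$ is made while $\gamma_m$ is the arc. Hence no two of the $\gamma_i$ ever cross more than $K$ times.

\subsubsection{The last curve}
The genus starts at $1$ and each move raises it by one. Stop as soon as it equals $g$, and identify the surface with $S$. Let $\gamma_n$ be the arc at this moment, and close it up by a chord from head to tail.

We now have $n$ simple closed curves with exactly two faces, both discs. Each curve crosses some other curve exactly once, so it is nonseparating and hence essential. The edge containing the last chord has one face on each side, and it ends at the unique crossing $v$ of $\gamma_n$ with $\gamma_{n-1}$. Thus $v$ lies on the boundary of both faces.

To see that the set is $K$-filling, it remains to exclude a bigon or an annulus $R$ bounded by two of the curves. Indeed, without bigons the curves are in minimal position, and then two homotopic ones would be disjoint and would bound an annulus. The interior and the exterior of such an $R$ each contain a face, and so each contains exactly one. In particular, the curves do not disconnect the interior of $R$.

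Suppose that $R$ is a bigon. No curve enters its interior, since it would cut $R$ in two. So the only crossings on $\partial R$ are the two corners. But $v$ touches both faces, so it lies on $\partial R$ and is a corner. Then $R$ is a bigon between $\gamma_{n-1}$ and $\gamma_n$, which cross only once, a contradiction.

Suppose that $R$ is an annulus bounded by $\gamma_i$ and $\gamma_j$, with $i<j$. There are at least two crossings on $\gamma_j$. For $j<n$ these are its crossings with $\gamma_{j-1}$ and $\gamma_{j+1}$, and for $j=n$ they come from the last move (there was one, as $g\ge2$). At each of them an arc of some curve enters $R$. Either one of these arcs returns to $\gamma_j$, or there are two arcs running across to $\gamma_i$. Both possibilities disconnect $R$, again a contradiction.

\subsubsection{The final step}
Note that $N\ge2$. If we did not stop, then after all the moves belonging to $\gamma_3,\dots,\gamma_{N+1}$ the genus would be
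\[
1+\Bigl\lfloor \frac K2\Bigr\rfloor+\sum_{m=4}^{N+1}\Bigl\lceil \frac{K(m-2)}{2}\Bigr\rceil
\ \ge\ \frac12+\frac K2\sum_{j=1}^{N-1}j
\ =\ \frac12+\frac{K(N^2-N)}{4}\ \ge\ g,
\]
by \eqref{bound}. We therefore stop before $\gamma_{N+2}$ is started. Hence $n\le N+1$, and Theorem~\ref{main} is proved. \qed

\end{document}
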